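\documentclass[11pt,leqno]{amsart}

\usepackage[a4paper, right=20mm, left=20mm, top=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem*{Theorem*}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem*{Proposition*}{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\kk}{\Bbbk}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\Tilt}{\mathrm{Tilt}}
\newcommand{\Cmin}{C_{\mathrm{min}}}
\newcommand{\Cdot}{\boldsymbol{\cdot}}

\title[Multiplicities in minimal tilting complexes]{A short proof of the multiplicity formulas\\ for minimal tilting complexes}
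\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
J.~Gruber has expressed the terms of the minimal tilting complexes of standard and simple modules through Kazhdan-Lusztig polynomials, for singular blocks of parabolic category $\cO$ of semisimple Lie algebras and affine Kac-Moody algebras, and for quantum groups at roots of unity.
We derive these formulas from one identity that holds for every object of a highest weight category.
It is obtained by computing the cohomology of a single complex of vector spaces in two ways.
\end{abstract}

\maketitle

\section*{Introduction}

Every object $M$ of a highest weight category is isomorphic in the derived category to a bounded complex of tilting objects, and there is a smallest such complex $\Cmin(M)$.
In \cite{Gr1}, J.~Gruber determined its terms for the standard and simple objects of several categories from Lie theory.
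The purpose of this note is to give a short proof of his formulas.

Let $\cC$ be a highest weight category with lower finite weight poset $\Lambda$, and with simple, standard, costandard and indecomposable tilting objects $L_\lambda$, $\Delta_\lambda$, $\nabla_\lambda$ and $T_\lambda$.
For a finite order ideal $\Gamma\subseteq\Lambda$, let $\cC_\Gamma$ be the corresponding truncation, and let $L'_\mu$ and $\nabla'_\nu$ be the simple and costandard objects of its Ringel dual $\cC'_\Gamma$.
We are concerned with the Laurent polynomials
\begin{gather*}
t_\mu(M)=\sum_i[\Cmin(M)_i:T_\mu]_\oplus\, v^i,\\
p_\nu(M)=\sum_i\dim\Ext^i_{\cC}(M,\nabla_\nu)\,v^i,\qquad
p'_{\nu,\mu}=\sum_i\dim\Ext^i_{\cC'_\Gamma}(L'_\mu,\nabla'_\nu)\,v^i ,
\end{gather*}
where $[-:T_\mu]_\oplus$ counts direct summands.
A bar denotes the substitution $v\mapsto v^{-1}$.
The whole argument is contained in the following statement; see Proposition~\ref{prop:main}.

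\begin{Proposition*}
For $M$ in $\cC_\Gamma$ and $\mu\in\Gamma$, there is a Laurent polynomial $r$ with non-negative coefficients such that
\[ \sum_{\nu\in\Gamma}\overline{p_\nu(M)}\cdot p'_{\nu,\mu}=t_\mu(M)+(1+v)\,r . \]
We have $r=0$ if $M$ is standard, or if all exponents on the left have the same parity.
\end{Proposition*}

The proposition yields Gruber's general results on standard and simple objects.
Substituting the known values of $p$ and $p'$ gives his main theorem, whose notation is explained in Section~\ref{sec:examples}.

\begin{Theorem*}[Gruber]
Let $\cC$ be an integral block of parabolic category $\cO$ for a complex semisimple Lie algebra, or for an affine Kac-Moody algebra at negative level, with singularity $I$ and parabolic type $J$.
For all $x,y$ in its weight poset $\Lambda_{J,I}$, we have
\[ t_y(\Delta_x)=m_I^{x^{-1}w_J,\,y^{-1}w_J}\qquad\text{and}\qquad
t_y(L_x)=\sum_{z\in\Lambda_{J,I}}\overline{n^I_{z^{-1},x^{-1}}}\cdot m_I^{z^{-1}w_J,\,y^{-1}w_J}. \]
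The corresponding formulas hold for quantum groups at roots of unity whenever the Kazhdan-Lusztig functor is an equivalence.
\end{Theorem*}

The proof in \cite{Gr1} has several stages.
Filtration dimensions are used to show that $\Cmin(\Delta_\lambda)$ is a coresolution, which is then computed in the Ringel dual.
The object $L_\lambda$ is taken apart in the derived category, one distinguished triangle at a time, and a tilting complex for it is assembled from iterated cones.
Finally, one bounds the number of summands that Gaussian elimination can cancel in this complex, and appeals to parity.
We need neither the filtration dimensions, nor the triangles and cones, nor the cancellation bounds.
Instead we start from $\Cmin(M)$ itself, which already carries a filtration by standard objects, and we treat all $M$ at once.

We share with \cite{Gr1} the use of Ringel duality and of parity.
That the Ringel functor turns minimal tilting coresolutions into minimal injective ones was observed by V.~Mazorchuk and S.~Ovsienko \cite{MO}; see also \cite[Lemma 3.1]{Gr1}.
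The canonical filtration of an object by standard objects is classical (compare \cite[II.4.16]{Ja}).
Product formulas for $\Ext$-groups under parity conditions go back to E.~Cline, B.~Parshall and L.~Scott \cite{CPS}, and our counting argument is the one behind the Morse inequalities.
What is specific to this note is the application of these tools directly to the minimal complex.
Another approach is available for balanced Koszul algebras, where one first proves that the complexes are linear and then computes in the graded Grothendieck group \cite{MO,Ma}.
Our general argument uses no gradings.
Sums of the same shape also occur as graded composition multiplicities of tilting sheaves \cite{BH}.

No result proved in \cite{Gr1} is used.
As in that paper, we quote the dimensions of the groups $\Ext^i(L,\nabla)$, the descriptions of the Ringel duals and the equivalences that lead to quantum groups.
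These results are deep, and we do not claim to simplify them.
The exception is the parabolic $\Ext$-formula for semisimple Lie algebras, which is obtained in \cite{Gr2} from parabolic-singular Koszul duality.
A few lines reduce it to a theorem of W.~Soergel.

Section~\ref{sec:prelim} recalls the necessary facts about highest weight categories.
The proposition is proved in Section~\ref{sec:minimal} and specialized to standard and simple objects in Section~\ref{sec:standardsimple}.
Section~\ref{sec:examples} treats semisimple Lie algebras, affine Kac-Moody algebras and quantum groups.

\section{Preliminaries}\label{sec:prelim}

\subsection{Highest weight categories}

Fix a field $\kk$ and a lower finite highest weight category $\cC$ over $\kk$ in the sense of \cite[Definition 3.50]{BS}, with weight poset $(\Lambda,\leq)$.
We use the standard properties
\begin{equation}\label{eq:orth}
\Ext^i_\cC(\Delta_\nu,\nabla_\kappa)\cong\begin{cases}\kk&\text{if }i=0\text{ and }\nu=\kappa,\\0&\text{otherwise},\end{cases}
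\end{equation}
and
\begin{equation}\label{eq:order}
\End_\cC(\Delta_\nu)=\kk,\qquad
\Hom_\cC(\Delta_\nu,\Delta_\kappa)=0\ \text{ unless }\nu\leq\kappa,\qquad
\Ext^1_\cC(\Delta_\nu,\Delta_\kappa)=0\ \text{ unless }\nu<\kappa .
\end{equation}
Let $\cC_\Delta$ be the exact category of objects with a $\Delta$-filtration.
By \eqref{eq:orth}, its objects are acyclic for $\Hom_\cC(-,\nabla_\nu)$.
Hence this functor is exact on $\cC_\Delta$.
Moreover, if a bounded complex $C$ in $\cC_\Delta$ is isomorphic to $M$ in $D^b(\cC)$, then
\begin{equation}\label{eq:compute}
H^i\big(\Hom^\bullet_\cC(C,\nabla_\nu)\big)\cong\Ext^i_\cC(M,\nabla_\nu).
\end{equation}
For an order ideal $\Gamma$, the Serre subcategory $\cC_\Gamma$ generated by the $L_\lambda$ with $\lambda\in\Gamma$ is a highest weight category with the same objects $\Delta_\lambda$, $\nabla_\lambda$ and $T_\lambda$ for $\lambda\in\Gamma$.

\subsection{Tilting complexes}

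A bounded complex of tilting objects is \emph{minimal} if no component of a differential between indecomposable summands is an isomorphism.
The natural functor $K^b(\Tilt(\cC))\to D^b(\cC)$ is an equivalence \cite[Proposition A.7.17]{Ric}, so every object $M$ is represented by a tilting complex, uniquely up to homotopy.
Splitting off contractible summands gives a minimal one, denoted by $\Cmin(M)$.
It is unique up to isomorphism, because an endomorphism of a minimal complex that is homotopic to the identity differs from the identity by radical morphisms and is therefore invertible.

If $M$ lies in $\cC_\Gamma$, uniqueness shows that $\Cmin(M)$ may be formed in $\cC_\Gamma$.
By \eqref{eq:compute}, the polynomials $p_\nu(M)$ may then be computed in $\cC_\Gamma$ as well.
Both $t_\nu(M)$ and $p_\nu(M)$ vanish for $\nu\notin\Gamma$.

\subsection{Ringel duality}

Suppose that $\Lambda$ is finite and put $T=\bigoplus_\lambda T_\lambda$.
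The \emph{Ringel dual} $\cC'$ is the category of finite-dimensional $\End_\cC(T)^{\mathrm{op}}$-modules.
It is a highest weight category for the opposite order on $\Lambda$, so it has finite global dimension.
The functor
\[ R=\Hom_\cC(-,T)^*\colon\cC_\Delta\longrightarrow\cC' \]
is exact and fully faithful.
It takes $\Delta_\nu$ to the costandard object $\nabla'_\nu$ and $T_\mu$ to the injective hull of the simple object $L'_\mu$; see \cite[Section 6]{Rin} or \cite[Theorem 4.10]{BS}.

\section{Minimal tilting complexes}\label{sec:minimal}

For a bounded complex $K$ of finite-dimensional vector spaces, write $P(K)=\sum_i\dim H^i(K)\,v^i$.
If $0\to K'\to K\to K''\to0$ is exact, with connecting maps $\delta^i\colon H^i(K'')\to H^{i+1}(K')$, then the long exact sequence gives
\begin{equation}\label{eq:morse}
P(K')+P(K'')=P(K)+(1+v)\sum_i\operatorname{rank}(\delta^i)\,v^i .
\end{equation}

\begin{Lemma}\label{lem:filtration}
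Suppose that $\Lambda$ is finite.
Every bounded complex $C$ in $\cC_\Delta$ has a filtration by subcomplexes with one subquotient $\Delta_\nu\otimes V_\nu$ for each $\nu\in\Lambda$, where $V_\nu$ is a complex of vector spaces with $V_\nu^*\cong\Hom_\cC^\bullet(C,\nabla_\nu)$.
\end{Lemma}

\begin{proof}
We use induction on the number of weights that occur in $\Delta$-filtrations of the terms of $C$.
For all other weights we take $V_\nu=0$.
Let $\nu$ be maximal among those that occur.
By \eqref{eq:order}, the factors $\Delta_\nu$ can be moved to the bottom of each filtration.
Thus $C_i$ has a subobject $E_i$ that is a direct sum of copies of $\Delta_\nu$, and $C_i/E_i$ is filtered by the remaining standard factors.
Again by \eqref{eq:order}, we have $\Hom_\cC(E_i,C_{i+1}/E_{i+1})=0$, so the $E_i$ form a subcomplex $E$.
It has the form $\Delta_\nu\otimes V_\nu$ because $\End_\cC(\Delta_\nu)=\kk$.
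Applying the exact functors $\Hom_\cC(-,\nabla_\kappa)$ to $0\to E\to C\to C/E\to0$ and using \eqref{eq:orth}, we get
\[ \Hom^\bullet_\cC(C,\nabla_\nu)\cong V_\nu^*\qquad\text{and}\qquad
\Hom^\bullet_\cC(C,\nabla_\kappa)\cong\Hom^\bullet_\cC(C/E,\nabla_\kappa)\quad\text{for }\kappa\neq\nu . \]
Now apply the induction hypothesis to $C/E$.
\end{proof}

\begin{Proposition}\label{prop:main}
Let $\Gamma\subseteq\Lambda$ be a finite order ideal, let $M$ be an object of $\cC_\Gamma$ and let $\mu\in\Gamma$.
There is $r\in\Z_{\geq0}[v^{\pm1}]$ such that
\begin{equation}\label{eq:main}
\sum_{\nu\in\Gamma}\overline{p_\nu(M)}\cdot p'_{\nu,\mu}=t_\mu(M)+(1+v)\,r .
\end{equation}
Moreover, $r=0$ in each of the following cases:
\begin{enumerate}
\item $p_\nu(M)$ is non-zero for at most one $\nu$;
\item all exponents on the left hand side of \eqref{eq:main} have the same parity.
\end{enumerate}
\end{Proposition}

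\begin{proof}
We may assume that $\Lambda=\Gamma$.
Put $C=\Cmin(M)$, choose a finite projective resolution $Q\to L'_\mu$ in $\cC'$, and consider the complex of vector spaces
\[ K=\Hom^\bullet_{\cC'}(Q,RC). \]

As $RC$ is a bounded complex of injective objects, $K$ is quasi-isomorphic to $\Hom^\bullet_{\cC'}(L'_\mu,RC)$, whose term in degree $i$ has dimension $[C_i:T_\mu]_\oplus$.
Since $C$ is minimal and $R$ is fully faithful, the components of the differentials of $RC$ are non-isomorphisms between indecomposable injective objects.
Such a map is not a monomorphism, so it kills the simple socle of its source.
Hence $\Hom^\bullet_{\cC'}(L'_\mu,RC)$ has zero differential, and
\[ P(K)=t_\mu(M). \]

On the other hand, $R$ is exact and the terms of $Q$ are projective.
Lemma~\ref{lem:filtration} therefore gives a filtration of $K$ with subquotients
\[ K_\nu=\Hom^\bullet_{\cC'}(Q,\nabla'_\nu)\otimes V_\nu\qquad(\nu\in\Gamma). \]
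The first factor computes $\Ext^\bullet_{\cC'}(L'_\mu,\nabla'_\nu)$, and $H^{-i}(V_\nu)\cong\Ext^i_\cC(M,\nabla_\nu)^*$ by \eqref{eq:compute}.
Thus
\[ P(K_\nu)=\overline{p_\nu(M)}\cdot p'_{\nu,\mu}. \]
Applying \eqref{eq:morse} at each step of the filtration proves \eqref{eq:main}.

In case (1), at most one $K_\nu$ has cohomology, so all connecting maps vanish and $r=0$.
If $r\neq0$, the right hand side of \eqref{eq:main} has positive coefficients in two consecutive degrees, which is impossible in case (2).
\end{proof}

\section{Standard objects and simple objects}\label{sec:standardsimple}

Fix $\lambda\in\Lambda$ and a finite order ideal $\Gamma$ containing $\lambda$, and abbreviate $p_{\nu,\lambda}=p_\nu(L_\lambda)$.
The objects $\Delta_\lambda$ and $L_\lambda$ lie in the truncation at $\{\nu\mid\nu\leq\lambda\}$.
Therefore $t_\nu(\Delta_\lambda)$, $t_\nu(L_\lambda)$ and $p_{\nu,\lambda}$ vanish unless $\nu\leq\lambda$.
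The next two corollaries recover Lemma 3.1, Proposition 3.3 and Corollary 3.4 of \cite{Gr1}.

\begin{Corollary}\label{cor:standard}
For $\mu\in\Gamma$, we have $t_\mu(\Delta_\lambda)=p'_{\lambda,\mu}$.
In particular, $p'_{\lambda,\mu}$ does not depend on $\Gamma$.
\end{Corollary}

\begin{proof}
By \eqref{eq:orth}, we have $p_\nu(\Delta_\lambda)=\delta_{\nu,\lambda}$, so case (1) of Proposition~\ref{prop:main} applies.
\end{proof}

\begin{Corollary}\label{cor:simple}
For $\mu\in\Gamma$, put $s_\mu=\sum_{\nu\leq\lambda}\overline{p_{\nu,\lambda}}\cdot p'_{\nu,\mu}$.
\begin{enumerate}
\item The object $L_\lambda$ is represented by a bounded tilting complex $C_\lambda$ that has $\Cmin(L_\lambda)$ as a direct summand, involves only the $T_\mu$ with $\mu\leq\lambda$, and satisfies $\sum_i[(C_\lambda)_i:T_\mu]_\oplus\,v^i=s_\mu$ for these $\mu$.
\item Let $\mu\in\Gamma$, and suppose that there is a function $\ell\colon\Gamma\to\Z$ such that
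\[ p_{\nu,\lambda}\in v^{\ell(\lambda)-\ell(\nu)}\Z[v^{\pm2}]\qquad\text{and}\qquad p'_{\nu,\mu}\in v^{\ell(\mu)-\ell(\nu)}\Z[v^{\pm2}] \]
for all $\nu\in\Gamma$. Then $t_\mu(L_\lambda)=s_\mu$.
\end{enumerate}
\end{Corollary}

\begin{proof}
By Proposition~\ref{prop:main}, we have $s_\mu=t_\mu(L_\lambda)+(1+v)\sum_ir_{\mu,i}v^i$ with $r_{\mu,i}\geq0$.
For (1), add to $\Cmin(L_\lambda)$, for each $\mu\leq\lambda$ and each $i$, exactly $r_{\mu,i}$ copies of the complex $T_\mu\xrightarrow{\mathrm{id}}T_\mu$ in degrees $i$ and $i+1$.
In (2), all exponents of $s_\mu$ are congruent to $\ell(\lambda)+\ell(\mu)$ modulo $2$, so case (2) of the proposition applies.
\end{proof}

\section{Examples}\label{sec:examples}

Let $(W,S)$ be a Coxeter system with length function $\ell$, and let $I,J\subseteq S$ generate finite subgroups $W_I$ and $W_J$ with longest elements $w_I$ and $w_J$.
We write $W^I$ and ${}^JW$ for the sets of shortest representatives of the cosets $xW_I$ and $W_Jx$.
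We equip
\[ \Lambda_{J,I}=w_J\,{}^JW\cap W^I \]
with the Bruhat order.
This is the set called $w_J\,{}^JW^I_{\mathrm{reg}}$ in \cite{Gr1}.

Following \cite[Section 3]{So2}, we denote the spherical and anti-spherical Kazhdan-Lusztig polynomials by $m^I_{y,x}$ and $n^I_{y,x}$, and their inverse versions by $m_I^{x,y}$ and $n_I^{x,y}$, for $x,y\in{}^IW$.
For $I=\varnothing$ they are the polynomials $h_{y,x}$ and $h^{x,y}$.
All of them vanish unless $y\leq x$, and they lie in $v^{\ell(x)-\ell(y)}\Z[v^{\pm2}]$ by \cite[Remark 3.2]{So2}.

\begin{Lemma}\label{lem:substitute}
Let $\cC$ have weight poset $\Lambda_{J,I}$, and let $\Gamma$ be a finite order ideal containing $x$.
Suppose that
\begin{equation}\label{eq:inputs}
p_{z,x}=n^I_{z^{-1},x^{-1}}\qquad\text{and}\qquad p'_{z,y}=m_I^{z^{-1}w_J,\,y^{-1}w_J}
\end{equation}
for all $y,z\in\Gamma$.
Then, for all $y\in\Lambda_{J,I}$, we have
\begin{equation}\label{eq:answer}
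t_y(\Delta_x)=m_I^{x^{-1}w_J,\,y^{-1}w_J}\qquad\text{and}\qquad
t_y(L_x)=\sum_{z\in\Lambda_{J,I}}\overline{n^I_{z^{-1},x^{-1}}}\cdot m_I^{z^{-1}w_J,\,y^{-1}w_J}.
\end{equation}
\end{Lemma}

\begin{proof}
For $y\in\Gamma$, apply Corollaries~\ref{cor:standard} and~\ref{cor:simple}(2) with the length function of $W$.
For $y\notin\Gamma$, both sides of both formulas are zero.
\end{proof}

\subsection{Complex semisimple Lie algebras}

Let $\mathfrak g$ be a complex semisimple Lie algebra with Weyl group $(W,S)$ and longest element $w_0$.
Let $\lambda$ be an integral weight such that $(\lambda+\rho)(\alpha^\vee)\leq0$ for all simple roots $\alpha$, and let $W_I$ be its stabilizer for the dot action.
For $J\subseteq S$, let $\cO^J_\lambda$ consist of the modules in the block $\cO_\lambda$ that are locally finite over the parabolic subalgebra of type $J$.
It is a highest weight category with weight poset $\Lambda_{J,I}$, where $x$ labels the highest weight $x\Cdot\lambda$.
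Its standard object $\Delta^J_{x\Cdot\lambda}$ is the largest quotient of the Verma module $\Delta_{x\Cdot\lambda}$ that lies in $\cO^J_\lambda$.
Its costandard object $\nabla^J_{x\Cdot\lambda}$ is the largest such submodule of $\nabla_{x\Cdot\lambda}$; see \cite[Chapter 9]{Hu}.
We quote three results.

\begin{enumerate}
\item[(O1)] For $x,z\in W^I$, we have $\sum_i\dim\Ext^i_\cO(L_{x\Cdot\lambda},\nabla_{z\Cdot\lambda})\,v^i=n^I_{z^{-1},x^{-1}}$.
See \cite{So1} or \cite[Theorem 3.11.4]{BGS}.
\item[(O2)] The Ringel dual of $\cO^J_\lambda$ is equivalent to $\cO^{w_0Jw_0}_\lambda$, and $\nabla'_x$ corresponds to the costandard object with label $w_0w_Jxw_I$.
See \cite[Theorem 8.1]{CM}.
\item[(O3)] For $a,b\in{}^IW$, we have $n^I_{w_Iaw_0,\,w_Ibw_0}=m_I^{a,b}$.
See \cite[Proposition 3.9]{So2}.
\end{enumerate}

The following well-known comparison extends (O1) to the parabolic categories.

\begin{Lemma}\label{lem:parabolic}
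For $M$ in $\cO^J_\lambda$ and $z\in\Lambda_{J,I}$, we have $\Ext^i_{\cO^J_\lambda}(M,\nabla^J_{z\Cdot\lambda})\cong\Ext^i_\cO(M,\nabla_{z\Cdot\lambda})$ for all $i$.
\end{Lemma}

\begin{proof}
Let $y\in\Lambda_{J,I}$.
Inducing the BGG resolution from the Levi subalgebra gives a resolution of $\Delta^J_{y\Cdot\lambda}$ whose $k$-th term is the sum of the Verma modules $\Delta_{uy\Cdot\lambda}$ with $u\in W_J$ and $\ell(u)=k$.
For $k>0$, these highest weights are not dominant for the Levi subalgebra, so they differ from $z\Cdot\lambda$.
By \eqref{eq:orth} in $\cO_\lambda$, the module $\Delta^J_{y\Cdot\lambda}$ is therefore acyclic for $\Hom_\cO(-,\nabla_{z\Cdot\lambda})$.
The same then holds for the projective objects of $\cO^J_\lambda$, which are filtered by such modules.
Every homomorphism from one of them to $\nabla_{z\Cdot\lambda}$ has image in $\nabla^J_{z\Cdot\lambda}$.
Hence a projective resolution of $M$ in $\cO^J_\lambda$ computes both sides.
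\end{proof}

\begin{Theorem}\label{thm:O}
The formulas \eqref{eq:answer} hold in $\cO^J_\lambda$ for all $x,y\in\Lambda_{J,I}$.
The first polynomial in \eqref{eq:answer} is also equal to $n^I_{w_Ix^{-1}w_Jw_0,\,w_Iy^{-1}w_Jw_0}$.
\end{Theorem}

\begin{proof}
Take $\Gamma=\Lambda_{J,I}$.
The first identity in \eqref{eq:inputs} follows from (O1) and Lemma~\ref{lem:parabolic}.
Applying this identity with $w_0Jw_0$ in place of $J$, and using (O2) and (O3), we get
\[ p'_{z,y}=n^I_{w_Iz^{-1}w_Jw_0,\,w_Iy^{-1}w_Jw_0}=m_I^{z^{-1}w_J,\,y^{-1}w_J}. \]
Now apply Lemma~\ref{lem:substitute}.
\end{proof}

\begin{Remark}
This is Theorem 4.1 of \cite{Gr1}.
The two indices of the anti-spherical polynomial are interchanged in the statement given there; the order above agrees with the proof given there.
For $I=J=\varnothing$, invariance of Kazhdan-Lusztig polynomials under inversion gives
\[ t_y(\Delta_x)=h^{x,y}\qquad\text{and}\qquad t_y(L_x)=\sum_{z\in W}\overline{h_{z,x}}\cdot h^{z,y}. \]
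\end{Remark}

\subsection{Affine Kac-Moody algebras}\label{subsec:affine}

Let $\tilde{\mathfrak g}$ be the affine Kac-Moody algebra of a complex simple Lie algebra, with Weyl group $(\tilde W,\tilde S)$.
Let $I,J\subsetneq\tilde S$, and form $\Lambda_{J,I}$ in $\tilde W$.
Let $\lambda$ be an integral weight with $(\lambda+\tilde\rho)(\alpha^\vee)\leq0$ for all simple roots $\alpha$ and with dot stabilizer $\tilde W_I$.
Then $\lambda$ has negative level, and $\lambda'=-\lambda-2\tilde\rho$ has positive level.

Define the parabolic blocks $\tilde\cO^J_\lambda$ and $\tilde\cO^J_{\lambda'}$ as before.
The first is a lower finite highest weight category with weight poset $\Lambda_{J,I}$; see \cite[Lemma 3.7]{SVV} and \cite[Corollary 3.64]{BS}.
The simple modules in the second have highest weights $z'\Cdot\lambda'$, where $z'=w_Jzw_I$ and $z\in\Lambda_{J,I}$.
Fix $x\in\Lambda_{J,I}$ and let $\Gamma=\{z\in\Lambda_{J,I}\mid z\leq x\}$.
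Write $\tilde\cO^J_{\lambda',\Gamma}$ for the Serre quotient of $\tilde\cO^J_{\lambda'}$ that retains the simple modules $L_{z'\Cdot\lambda'}$ with $z\in\Gamma$.
We quote two results.

\begin{enumerate}
\item[(A1)] For $y,z\in\Lambda_{J,I}$, we have by \cite[Theorem 3.3]{Gr2}
\begin{align*}
\sum_i\dim\Ext^i_{\tilde\cO^J_\lambda}(L_{y\Cdot\lambda},\nabla^J_{z\Cdot\lambda})\,v^i&=n^I_{z^{-1},y^{-1}},\\
\sum_i\dim\Ext^i_{\tilde\cO^J_{\lambda'}}(L_{y'\Cdot\lambda'},\nabla^J_{z'\Cdot\lambda'})\,v^i&=m_I^{w_I(z')^{-1},\,w_I(y')^{-1}}.
\end{align*}
For $y,z\in\Gamma$, the second formula also holds in $\tilde\cO^J_{\lambda',\Gamma}$, by \cite[Theorem 3.42]{BS}.
\item[(A2)] The Ringel dual of $(\tilde\cO^J_\lambda)_\Gamma$ is equivalent to $\tilde\cO^J_{\lambda',\Gamma}$, and $\nabla'_z$ corresponds to $\nabla^J_{z'\Cdot\lambda'}$.
See \cite[Proposition 3.9]{SVV}.
\end{enumerate}

\begin{Theorem}\label{thm:affine}
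The formulas \eqref{eq:answer} hold in $\tilde\cO^J_\lambda$ for all $x,y\in\Lambda_{J,I}$.
\end{Theorem}

\begin{proof}
Since $w_I(z')^{-1}=z^{-1}w_J$, the statements (A1) and (A2) give \eqref{eq:inputs}.
Apply Lemma~\ref{lem:substitute}.
\end{proof}

\subsection{Quantum groups at roots of unity}

Let $\mathfrak g$ be simple, with Weyl group $(W,S)$, weight lattice $X$ and lacing number $D\in\{1,2,3\}$.
From now on $\ell$ denotes a positive integer.
Let $U_\zeta$ be the quantum group of $\mathfrak g$ at a primitive $\ell$-th root of unity, as in \cite[Section 7]{Ta}.
Put $\ell'=\ell$ if $\ell$ is odd and $\ell'=\ell/2$ otherwise.

The affine Weyl group $W_\ell$ is generated by $W$ and a lattice of translations.
This lattice is spanned by $\ell'$ times the roots if $D\nmid\ell'$, and by $\ell'/D$ times the long roots if $D\mid\ell'$.
The group $W_\ell$ acts on $X$ by the dot action.
Let $C_\ell$ be its open fundamental dominant alcove, and let $S_\ell\supset S$ be the set of reflections in the walls of $C_\ell$.

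Fix $\lambda\in\overline{C}_\ell\cap X$ with stabilizer generated by $I\subsetneq S_\ell$.
The dominant weights in $W_\ell\Cdot\lambda$ are the $x\Cdot\lambda$ with $x$ in
\[ \Omega=w_S\Lambda_{S,I}\subseteq{}^SW_\ell . \]
They label the simple modules $L^\zeta_x$, the Weyl modules $\Delta^\zeta_x$ and the indecomposable tilting modules of a direct summand $\Rep_\lambda(U_\zeta)$ of the category of finite-dimensional weight modules.
Let $F_\ell$ be the Kazhdan-Lusztig functor \cite{KL,Lu}.
We quote two equivalences.

\begin{enumerate}
\item[(Q1)] Suppose that $F_\ell$ is an equivalence.
Then it identifies $\Rep_\lambda(U_\zeta)$ with the parabolic subcategory of type $S$ in a block of category $\cO$ for $\tilde{\mathfrak g}$ at negative rational level.
This block has integral Weyl group $(W_\ell,S_\ell)$, and its anti-dominant weight has stabilizer generated by $I$.
The modules $L^\zeta_x$ and $\Delta^\zeta_x$ correspond to the simple and standard objects with label $w_Sx$.
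See \cite[Sections 6 and 7]{Ta} and \cite[Proposition 5.5 and Section 7]{PS}.
\item[(Q2)] Consider two non-critical blocks of category $\cO$ for symmetrizable Kac-Moody algebras, each containing an anti-dominant weight.
An isomorphism between their integral Coxeter systems that matches the stabilizers of these weights gives an equivalence between the blocks, which preserves the labels of Verma modules.
See \cite[Theorem 11]{Fi}.
\end{enumerate}

\begin{Theorem}\label{thm:quantum}
Suppose that $F_\ell$ is an equivalence.
For all $x,y\in\Omega$, we have
\[ t_y(\Delta^\zeta_x)=m_I^{x^{-1},y^{-1}}\qquad\text{and}\qquad
t_y(L^\zeta_x)=\sum_{z\in\Omega}\overline{n^I_{z^{-1}w_S,\,x^{-1}w_S}}\cdot m_I^{z^{-1},y^{-1}} . \]
\end{Theorem}

\begin{proof}
The Coxeter system $(W_\ell,S_\ell)$ is the Weyl group of the affine Kac-Moody algebra of $\mathfrak g$ or of its Langlands dual.
For that algebra, choose a weight $\xi$ such that $\xi+\tilde\rho$ is minus the sum of the fundamental weights indexed by $S_\ell\setminus I$.
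By (Q2), the block in (Q1) is equivalent to $\tilde\cO_\xi$.
This equivalence restricts to the parabolic subcategories, which are the Serre subcategories generated by the simple objects with labels in $\Lambda_{S,I}$.
It also preserves their standard objects, which are the largest quotients of Verma modules in these subcategories.
Thus $\Rep_\lambda(U_\zeta)$ is equivalent to $\tilde\cO^S_\xi$, with the label $x$ corresponding to $w_Sx$.
Standard objects determine the tilting objects and their labels, so minimal tilting complexes are preserved.
Now apply Theorem~\ref{thm:affine} with $J=S$ to $w_Sx$ and $w_Sy$.
\end{proof}

\begin{Remark}
Theorems~\ref{thm:affine} and~\ref{thm:quantum} are Theorems 4.5 and 4.8 of \cite{Gr1}.
If $\lambda$ is regular, then $I=\varnothing$ and $\Omega={}^SW_\ell$.
By \cite[Propositions 3.4 and 3.7]{So2}, we have $h_{w_Sz,w_Sx}=m^S_{z,x}$ and $h^{x,y}=n_S^{x,y}$, so the formulas become
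\[ t_y(\Delta^\zeta_x)=n_S^{x,y}\qquad\text{and}\qquad
t_y(L^\zeta_x)=\sum_{z\in{}^SW_\ell}\overline{m^S_{z,x}}\cdot n_S^{z,y}. \]
This is the form stated in the introduction of \cite{Gr1}, where the sum should be read as running over ${}^SW_\ell$.
\end{Remark}

\end{document}
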